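# Block Belief Propagation for Infinite Lattices: Convergence and Optimal Cost

Claude

*Autonomous unpublished manuscript*

## Abstract

Evaluating a local observable in a two-dimensional tensor-network state requires an approximate contraction, controlled by a block size and a truncation dimension $\chi$. For states that are insensitive to distant boundaries, the best published guarantee we know is a cost polynomial in $1/\epsilon$ for error $\epsilon$.

Block belief propagation was recently adapted to the infinite Kagome lattice by letting one hexagonal block exchange messages with itself [1]. The evidence for its convergence and accuracy was numerical.

This paper treats injective and $G$-injective PEPS with exponentially decaying local topological quantum order. It shows that: (i) for translation-invariant injective states, BlockBP with a large enough block has a unique fixed point and converges geometrically; (ii) with a new way of compressing the block, error $\epsilon$ is reached with bond dimension and time $\exp(O(\sqrt{\log(1/\epsilon)}))$, below every power of $1/\epsilon$; (iii) this scaling is optimal, unconditionally for the compression and under the exponential time hypothesis for any algorithm. The results are analytical, and no new Heisenberg energies are claimed.

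### Abbreviations

| | |
|---|---|
| PEPS | Projected entangled pair state |
| MPS | Matrix product state |
| BP, BlockBP | Belief propagation, block belief propagation |
| LTQO | Local topological quantum order |
| ETH | Exponential time hypothesis |

## 1 Introduction

A PEPS describes a many-body state with a few numbers per site, but contracting it is #P-hard in general [2]. Any guarantee must therefore use a property of the state.

### 1.1 Contracting PEPS

BP approximates the environment of a tensor by one matrix per bond [3]. BlockBP replaces tensors by blocks and matrices by MPS [4]. The thesis [1] develops its infinite Kagome version, at a cost of order $\chi^3$ per tensor. It leaves open whether the messages converge and how large $\chi$ must be, and it reports that truncated messages lose Hermiticity.

Three rigorous results are closest to ours. Cirac, Michalakis, Pérez-García and Schuch showed that $\chi=\mathrm{poly}(1/\epsilon)$ suffices under exponential LTQO [5]. Schwarz, Buerschaper and Eisert gave a quasi-polynomial algorithm for uniformly gapped injective PEPS and asked about the $G$-injective case [6]. Midha, Zhang, Malz, Abanin and Gopalakrishnan proved BP convergence and polynomial-time contraction for nearly isometric tensors [7]. Corner transfer matrices of integrable models suggest a much smaller error, $\exp(-c\log^2\chi)$ [8]. We prove that law for a contraction algorithm, without integrability or a small parameter.

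Several ingredients have precedents. Cutting a PEPS by inverting its tensors appears in [6], and factorization of boundary operators in [9]. Section 3 is a quantum counterpart of the classical passage from weak to strong mixing in two dimensions [10]. Its first step follows the hole-punching constructions of [11]. The wedges of Section 4.2 imitate corner transfer matrices, and gaining from many available cuts is an idea of [12].

### 1.2 The Kagome lattice

Fusing each upward triangle of a Kagome PEPS into a *cell* gives a triangular lattice with six legs per cell. Regrouping cells into hexagons gives a triangular lattice again. We work on this lattice, with cells large enough to contain the observable of interest. Nothing below is specific to the Kagome origin.

## 2 Block Belief Propagation

### 2.1 Boundary operators and messages

Cell $x$ carries a linear map $V_x$ from six virtual legs of dimension $D$ to its physical space. A finite region $\Lambda$ gives a map $V_\Lambda$ on its boundary legs $\partial\Lambda$, and a *boundary operator* $\rho_\Lambda=V_\Lambda^\dagger V_\Lambda$. Operators of disjoint regions are *glued* by taking the expectation in $\Omega=\sum_i|ii\rangle$ on each shared bond. Gluing is monotone in the operator order and submultiplicative in the Hilbert–Schmidt norm $\|\cdot\|_2$. We also view $\rho_\Lambda$ as a vector with one index of size $D^2$ per leg, so that it can be stored as an MPS along the perimeter.

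The block $H$ is a hexagon with $N$ cells per side. Its copies tile the lattice, three meeting at each corner, and its legs form six faces. A message is a positive definite operator on a face, taken up to scale. For each face, the BlockBP update $F$ glues $\rho_H$ to the other five incoming messages. The result becomes the next incoming message on the opposite face.

### 2.2 Conditions for studying infinite lattices

Let $u$ be a unitary representation of a finite group $G$ on $\mathbb C^D$ that contains every irreducible representation. It acts as $u_g$ at one end of each bond and as $\bar u_g$ at the other. On any set of legs, write $U_g$ for the product action and $\Pi=|G|^{-1}\sum_gU_g$.

Let $\Delta$ equal $d_\alpha/(m_\alpha|G|)$ on the component of each irreducible representation $\alpha$, of dimension $d_\alpha$ and multiplicity $m_\alpha$. Then $\mathrm{Tr}(\Delta u_g)=\delta_{g,e}$. Write $\tau$ for the product of $\Delta^{1/2}$ over the legs in question, conjugated where $u$ is. The *reference operator* of a cell is $\rho^0_x=\tau\Pi$.

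**Condition 1.** For some $\mu>0$, every cell satisfies $\mu\rho_x^0\le\rho_x\le\rho_x^0$.

After rescaling, this holds for every translation-invariant $G$-injective PEPS [13]. Trivial $G$ is the injective case, where $\rho_x^0$ is a multiple of the identity.

Fix any norm on the plane, scaled so that bonds have length at most 1. A *ball* is the set of cells in an open ball of this norm. Let $P_\Lambda$ project onto the range of $V_\Lambda$.

**Condition 2 (exponential LTQO [5, 14]).** There are $C_0,a,\xi$ such that, for concentric balls $B\subset B'$ of radii $r$ and $r+b$ and any observable $O$ on $B$, some scalar $c_O$ satisfies
$$\|P_{B'}OP_{B'}-c_OP_{B'}\|\le C_0(r+1)^ae^{-b/\xi}\|O\|.$$

Thus every boundary condition leads to the same infinite-lattice state $\omega$. Both conditions are assumed from now on, and Appendix A gives examples. Translation invariance is assumed only where stated. Constants $c,C$ may change from line to line. They depend only on the local dimensions and the data in the two conditions.

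### 2.3 Contracting the hexagonal block

**Algorithm 1.** For a lattice parallelogram $\Lambda$, define Compress($\Lambda$) as follows.

1. If $\Lambda$ is one cell, return $\rho_x$.
2. Otherwise halve the longer side and compress both halves.
3. Glue the results into an open MPS that starts at a corner of $\Lambda$. Truncate it to bond dimension $\chi$ by a singular value decomposition (SVD) sweep from canonical form.

Then treat the block.

4. Split $H$ into its central cell and three $N\times(N-1)$ parallelograms. Compress each parallelogram, and replace each result $\sigma$ by $\Pi(\sigma+\sigma^\dagger)\Pi/2$.
5. Glue these to the central cell without truncation. This gives an MPS $\hat\rho_H$ starting at a corner.
6. Run BlockBP with $\hat\rho_H$ in place of $\rho_H$, starting from identity messages.
7. To measure $O$, repeat step 5 with $V_x^\dagger OV_x$ at the center, glue on all six messages, and divide by the value for $O=1$.

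**Time and space complexity.** Two perimeter MPS are glued by contracting the ladder along their common arc. This leaves a ring of bond dimension at most $\chi^3$, or $\chi^6$ once it is opened at a corner. Step 4 multiplies the bond dimension by at most $2|G|^2$. Each face is a contiguous part of $\hat\rho_H$, so outgoing messages inherit its bond dimension and are never truncated. The compression and each iteration therefore take $(N\chi)^{O(1)}$ arithmetic operations, counting an SVD at cubic cost.

## 3 Cutting the Network Along Walls

A wall of reference tensors disconnects the network. A priori, building one distorts the boundary operator by a factor exponential in its length. This chapter shows that LTQO makes the distortion much smaller.

### 3.1 Reference tensors

To *close* a leg is to trace it against $\tau$. Put $Z_\Lambda=\mathrm{Tr}(\tau\rho_\Lambda)$. To *reset* a cell is to replace $\rho_x$ by $\rho_x^0$, and $\rho_\Lambda^S$ is the boundary operator with the set $S$ reset.

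A bond between reset cells contributes $\mathrm{Tr}(\Delta u_gu_h^\dagger)=\delta_{g,h}$. A connected reset set $S$ therefore has boundary operator
$$|G|^{-|S|}\sum_g\tau U_g.\tag{1}$$

**Lemma 1.**

(a) Let a connected set $S$ be reset and have a closed leg. Up to the factor $|G|^{-|S|}$, this deletes $S$, closes the legs that led into it, and puts $\tau$ on its open legs. For trivial $G$ no closed leg is needed.

(b) If all legs of a region $I$ end on one connected reset set, the network depends on the operator $\sigma=\sigma\Pi$ of $I$ only through the factor $\mathrm{Tr}(\tau\sigma)$.

(c) Let $\Lambda=\Lambda_1\sqcup\Lambda_2$. Let $S\subset\Lambda$ be connected, have a leg in $\partial\Lambda$, and contain an endpoint of every bond between the parts. Then $Z_{\Lambda_1}Z_{\Lambda_2}\le e^{C|S|}Z_\Lambda$.

(d) Always $\|\rho_\Lambda\|_2\le e^{C|\partial\Lambda|}Z_\Lambda$. For a lattice parallelogram or hexagon, $\rho_\Lambda\ge e^{-C|\partial\Lambda|}Z_\Lambda\Pi$.

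*Proof.* (a) A closed leg contributes $\mathrm{Tr}(\Delta u_g)$, which leaves only $g=e$ in (1).

(b) Since $\sigma U_g=\sigma$, each term of (1) receives the same factor.

(c) Since $\rho_x\le\tau$ and $\mathrm{Tr}\,\Delta=1$, deleting cells never decreases $Z$. By Condition 1 and (a), $Z_\Lambda\ge(\mu/|G|)^{|S|}Z_{\Lambda_1\setminus S}Z_{\Lambda_2\setminus S}$.

(d) The first bound follows from $\|\rho\|_2\le\mathrm{Tr}\rho$. For the second, let $S$ be the outer layer of cells. By (b), $\rho_\Lambda\ge\mu^{|S|}|G|^{1-|S|}Z_{\Lambda\setminus S}\,\tau\Pi$. ∎

### 3.2 Measuring the distortion

Hilbert's projective distance is $d(\sigma,\sigma')=\log(\lambda'/\lambda)$, with the best constants in $\lambda\sigma\le\sigma'\le\lambda'\sigma$. The *cost* of a change is the distance by which it moves the boundary operator. We use four properties.

**(P1)** Costs obey the triangle inequality. Gluing both arguments to the same positive operator does not increase $d$. A cost can therefore be bounded in any subregion that contains the change.

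**(P2)** Resetting or restoring one cell costs at most $\log(1/\mu)$.

**(P3)** For $S\subset B\subset B'$ as in Condition 2,
$$d(\rho_{B'},\rho_{B'}^S)\le 2C_0(r+1)^ae^{-b/\xi}\exp d(\rho_B,\rho_B^S).$$

Indeed, suppose $\lambda\rho_B\le\rho_B^S\le\lambda'\rho_B$. Then $\rho_B^S=V_B^\dagger OV_B$ for some $O$ with $\|O\|\le\lambda'$, and $\rho_{B'}^S=V_{B'}^\dagger OV_{B'}$. The expectations of $O$ in the range of $V_{B'}$ are at least $\lambda$. By Condition 2 they differ from one another by at most $2C_0(r+1)^ae^{-b/\xi}\lambda'$.

**(P4)** Gluing on a region maps operators on its inner legs to operators on its outer legs. Suppose a change of cost $\kappa$ makes this map rank one. Then the original map contracts $d$ by the factor $1-e^{-\kappa}$.

Indeed, its image has diameter at most $2\kappa$, so Birkhoff's theorem [15] gives the contraction ratio $\tanh(\kappa/2)\le1-e^{-\kappa}$. The inputs may be restricted to the cone of positive operators supported on $\Pi$.

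### 3.3 Short walls

Call two consecutive segments *nearly straight* if their unit direction vectors differ by at most $1/2$ in norm. By the triangle inequality, a point at distance $s$ along one segment then lies at least $s/2$ outside any ball whose diameter lies on the other. Such a ball contains only $O(1)$ cells near the neighboring segment, and (P2) pays for these.

Let $J(M)$ be the supremum of $d(\rho_B,\rho_B^S)$ over balls $B$ of diameter at most $M$ and sets $S\subset B$ within distance 1 of two nearly straight radii.

**Lemma 2.** $J(M)=o(\log\log M)$.

*Proof.* Take a ball $B'$ of diameter $M=m+2b$, and let $B$ be the concentric ball of diameter $m$. On each of the two radii, place a ball of diameter $b$ in $B'\setminus B$.

Reset $S\cap B$ first. By (P3), this costs at most 1 if $b\ge K(J(m)+\log(m+2))$, for a suitable constant $K$. The two small balls are still untouched, so resetting their parts of $S$ costs at most $2J(b)$. Only $O(1)$ cells remain. The total cost is at most $2J(b)+C$.

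By (P2), $J(m)=O(m+1)$. For large $M$ we may therefore take $b=\lambda M$ with a fixed $\lambda<1/2$. This gives $J(M)\le2J(\lambda M)+C$, so $J(M)=O(M^\alpha)$ for some $\alpha<1$. Now a smaller $b$ is allowed, and for large $M$,
$$J(M)\le2J\big(KJ(M)+K\log(M+2)\big)+C.\tag{2}$$

Inserting the power bound in (2) gives $J(M)\le2J(M^{\alpha'})+C$ with $\alpha'<1$. Hence $J(M)=O((\log M)^p)$ for some $p$. Inserting this in (2) gives $O((\log\log M)^p)$, and inserting once more gives $O((\log\log\log M)^p)$. ∎

### 3.4 Long walls

**Lemma 3.** Let $\gamma$ be a smooth simple arc parametrized by length, and let $w(s)\ge2$ be 1-Lipschitz. Suppose the Euclidean disc of radius $w(s)$ about $\gamma(s)$ meets $\gamma$ in a single arc of curvature at most $1/w(s)$. Then some lattice path $S$ follows $\gamma$ inside these discs and satisfies, for any region $\Lambda$ containing the discs,
$$d(\rho_\Lambda,\rho_\Lambda^S)\le C+C\int_\gamma\frac{ds}{w\log^2w}.$$

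*Proof.* Inscribe a polygonal line in $\gamma$ with sides of length comparable to $cw$, for a small constant $c$. Nearby sides have comparable lengths and are nearly straight. Let $S$ be a lattice path within distance 1 of this line. It suffices to show that a side of length $\ell$ costs $O(1/\log^2(\ell+2))$. Sides of bounded length are reset last, using (P2).

For the longer sides, call the cells of $S$ within distance $\sqrt\ell$ of a vertex its *joint*, where $\ell$ is the shorter adjacent side. The remaining cells form the *middles* of the sides.

Reset the middles first. The ball whose diameter is a given side contains no other middle. Its own middle lies in a concentric ball whose radius is smaller by a constant multiple of $\sqrt\ell$. By (P3) and Lemma 2, the cost is at most
$$C\ell^a\exp\big(J(\ell)-c\sqrt\ell\big)=O(1/\log^2\ell).$$

Now reset the joints one at a time. Compare the networks before and after one such step. On the ball of radius $2\sqrt\ell$ about the vertex, each is within $J(\ell)$ of the original network. Their distance there is at most $2J(\ell)$.

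Between radii $2\sqrt\ell$ and $\ell/4$, place $c\log\ell$ consecutive annuli with a fixed large ratio of radii. In any one annulus, consider the following change.

- Restore all previously reset cells. Apart from $O(1)$ cells, they lie in two balls along the two sides.
- Reset a lattice circuit around the annulus. Let it follow a regular polygon with a fixed large number of sides, each the diameter of a ball inside the annulus.

This costs $O(J(\ell)+1)$, which is at most $\frac12\log\log\ell$ for large $\ell$. By Lemma 1(b), it makes the annulus a map of rank one. By (P4), each unchanged annulus therefore contracts the distance by $1-(\log\ell)^{-1/2}$. The joint costs at most
$$2J(\ell)\exp(-c\sqrt{\log\ell})=O(1/\log^2\ell).\qquad∎$$

The bound is useful because $\int_2^\infty dw/(w\log^2w)$ is finite. A wall running out of the tip of a cone has bounded cost, however long it is.

## 4 Results

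### 4.1 Convergence of the messages

The distance between two sets of six messages is the largest distance on a face. By (P1), $F$ is 5-Lipschitz.

**Theorem 4.** Let the PEPS be translation invariant and injective. There are constants $N_0$ and $T$ such that, for all $N\ge N_0$ and all message sets $X,Y$,
$$d(F^TX,F^TY)\le\tfrac12d(X,Y).$$
Hence BlockBP has a unique fixed point and converges to it geometrically.

*Proof.* Unfolding the iteration expresses an output message as a tree of blocks glued along faces, with input messages on the leaf faces. Each block has two faces at each corner. Around either end of a leaf face $f$, the blocks therefore form a chain that winds like a spiral staircase. Number each chain $1,2,\dots$, starting from the block that receives $f$.

*Claim.* There is $\theta<1$, independent of $m$, with the following property. If both chains contain at least $m$ blocks and $N\ge N_0(m)$, the map from the message on $f$ to the output contracts $d$ by $\theta^m$.

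Let $r$ be the Euclidean distance to $f$ along the glued surface, and put $h=N/(10m)$. Cells with $r\le mh$ lie in the two chains. For $j\le m$, define corridor $j$ as the set of cells with
$$\max\big(\text{block number},\lceil r/h\rceil\big)=j.$$
These corridors are nested, and bonds join only consecutive ones. The map in question passes through each in turn.

In corridor $j$, draw a curve that leaves one end of $f$ along the bisector of block $j$. It then follows the line $r=(j-\frac12)h$ to block $j$ of the other chain, and returns along that bisector. Round its two corners.

Apart from $O(1)$ cells at the ends, Lemma 3 applies with $w=c\min(r,h)$. The discs avoid the block corners, so each is a copy of a disc in the lattice. The curve has length $O(m^2h)$, so the wall costs at most $C+Cm^2/\log^2h$. For large $N$ this is bounded independently of $m$. By Lemma 1(a), the wall makes the corridor a map of rank one. Then (P4) proves the claim.

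Now unfold $m$ updates, giving $5^m$ leaves, and suppose each leaf message is itself the result of $m'\ge m$ updates. Change the leaves one at a time from the run of $X$ to the run of $Y$, unfolding all the other leaves $m'$ further steps.

A chain starting at the changed leaf ends either at the output face or at the bottom of an unfolded subtree. In the first case it has $m$ blocks. This happens for only two leaves, one for each end of the output face. In the second case it has at least $m'$ blocks. Therefore
$$d(F^{m+m'}X,F^{m+m'}Y)\le(2\theta^m+5^m\theta^{m'})\,d(F^{m'}X,F^{m'}Y).$$

Choose $m$, and then $m'$, so that the factor is at most $1/2$. Take $T=m'+sm$ with $2^{-s}5^{m'}\le1/2$. Positive definite operators up to scale are complete under $d$, so Banach's theorem applies. ∎

### 4.2 The bond dimension of a block

**Theorem 5.** Let $\Lambda$ be a lattice parallelogram with longer side $\ell$ and aspect ratio at most 3. Split its legs into two arcs, at a corner $q$ and any other point $p$. For every $n\ge\ell$, the operator $\rho_\Lambda$, viewed as a matrix between the arcs, is within Hilbert–Schmidt distance $e^{-n}Z_\Lambda$ of a matrix of rank at most $e^{C\sqrt n}$.

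*Proof.* Put $k=\lceil\sqrt n\rceil$, which we may assume is at least 2, and let $r=|p-q|$. Let $C_1$ be a large constant. If $r\le C_1k$, a cut through $O(k)$ bonds separates the arcs, and the exact rank is $e^{O(k)}$. Assume $r>C_1k$.

*Step 1: wedges.* The parallelogram contains a triangle with side $pq$ and angles bounded below. Its third vertex can be taken at a corner, or on a side through $q$. Choose affine coordinates of bounded distortion in which $q=(0,0)$, $p=(0,r)$, and the triangle is $0\le x\le3\min(y,r-y)$.

Put $g(y)=y(r-y)/r$ and $y_0=C_1k/4$. For $j=1,\dots,k$, let $W_j$ consist of the cells with
$$y_0\le y\le r-y_0,\qquad 1+\frac{j-1}{k}\le\frac{x}{g(y)}<1+\frac jk .$$
Write $W$ for their union. Each wedge has left legs, right legs, and $O(1)$ end legs that leave the range of $y$. Bonds join only consecutive wedges, and $W$ has no leg in $\partial\Lambda$.

Apply Lemma 3 to the midline of $W_j$ with $w=cg(y)/k$, using (P2) for $O(1)$ cells at the ends. The resulting wall runs from end to end and costs
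$$O\Big(k\int_2^\infty\frac{dw}{w\log^2w}\Big)=O(k).$$

Let $\bar\rho_j$ be $\rho_{W_j}$ with its end legs closed. By Lemma 1(a), there are positive operators $a_j$ on the left legs and $b_j$ on the right legs such that
$$a_j\otimes b_j\le\bar\rho_j\le e^{Ck}a_j\otimes b_j.\tag{3}$$
Put $z_j=\langle\Omega|b_j\otimes a_{j+1}|\Omega\rangle$. Gluing the lower bounds gives
$$\mathrm{Tr}(\tau a_1)\,z_1\cdots z_{k-1}\,\mathrm{Tr}(\tau b_k)\le Z_W.\tag{4}$$

*Step 2: balancing the interfaces.* Every positive operator satisfies $X_{AE}\le\dim(E)\,X_A\otimes1_E$, where $X_A$ is its partial trace. Applying this to the end legs, (3) gives $\rho_{W_j}\le e^{Ck}a_j\otimes b_j\otimes1$. Hence
$$V_{W_j}=K_j\,(a_j^{1/2}\otimes b_j^{1/2}\otimes1),\qquad\|K_j\|^2\le e^{Ck}.$$

Take the Schmidt decomposition $(b_j^{1/2}\otimes a_{j+1}^{1/2})\Omega=\sum_is_i|e_i\rangle|f_i\rangle$, so that $\sum_is_i^2=z_j$. The same vector equals $(\beta_j\otimes\alpha_{j+1})\Omega$, where
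$$\beta_j=\sum_i\sqrt{s_i}\,|e_i\rangle\langle i|,\qquad\alpha_{j+1}=\sum_i\sqrt{s_i}\,|f_i\rangle\langle i|.$$
Both $\beta_j^\dagger\beta_j$ and $\alpha_{j+1}^\dagger\alpha_{j+1}$ have Hilbert–Schmidt norm $\sqrt{z_j}$. Set $\alpha_1=a_1^{1/2}$ and $\beta_k=b_k^{1/2}$.

Replacing each $V_{W_j}$ by $K_j(\alpha_j\otimes\beta_j\otimes1)$ leaves $V_W$ unchanged. The new boundary operators satisfy $0\le A_j\le e^{Ck}\alpha_j^\dagger\alpha_j\otimes\beta_j^\dagger\beta_j\otimes1$. Using (4) and $\ell\le k^2$,
$$\prod_j\|A_j\|_2\le e^{Ck^2}\|a_1\|_2\,z_1\cdots z_{k-1}\,\|b_k\|_2\le e^{Ck^2}Z_W.\tag{5}$$

*Step 3: truncating each factor.* Fix the indices on the end legs. Each $A_j$ becomes a matrix from its left to its right indices, and $\rho_W$ becomes the product of these matrices.

Split each matrix as $A_j'+A_j''$, where $A_j'$ keeps its $R$ largest singular values. The operator norm of $A_j''$ is at most $R^{-1/2}$ times the Hilbert–Schmidt norm of the matrix. Then
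$$A_1\cdots A_k=\sum_{j=1}^kA_1''\cdots A_{j-1}''A_j'A_{j+1}\cdots A_k\;+\;A_1''\cdots A_k''.$$
The sum has rank at most $kR$. Discard the last term. Summing squares over the end indices, the discarded tensor has norm at most $R^{-(k-1)/2}\prod_j\|A_j\|_2$.

Now glue on $\Lambda\setminus W$. Lemma 1(c) applies with a connected set of $O(\ell)$ cells that surrounds $W$ and reaches $\partial\Lambda$. Together with Lemma 1(d) and (5), it bounds the error by
$$R^{-(k-1)/2}e^{Ck^2}Z_\Lambda .$$
This is at most $e^{-n}Z_\Lambda$ for $R=\lceil e^{C'k}\rceil$ with $C'$ large.

Finally, the curve $x=g(y)$ divides $\Lambda\setminus W$ into two parts. One is attached to the left legs of $W_1$ and the other to the right legs of $W_k$. The parts carry the two arcs, up to $O(1)$ legs, and are joined directly by only $O(k)$ bonds near $p$ and $q$. Summing over the indices on these and on the $O(k)$ end legs, the approximation has rank at most $e^{O(k)}kR=e^{O(k)}$. ∎

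### 4.3 Contraction of the infinite lattice

**Theorem 6 (main result).** There are constants $c,C$ such that Algorithm 1 with $\chi=\lceil e^{C\sqrt N}\rceil$ has the following properties.

1. It gives $d(\hat\rho_H,\rho_H)\le e^{-N}$, and all messages remain positive definite.
2. After any number of iterations, the computed state of the central cell is within $Ce^{-cN}$ of $\omega$ in trace norm.
3. For a translation-invariant injective PEPS and $N\ge N_0$, after $O(N)$ iterations the messages are within $O(e^{-N})$ of the fixed point of untruncated BlockBP.

In particular, the error is $O(e^{-c\log^2\chi})$. Taking $N$ proportional to $\log(1/\epsilon)$ gives error $\epsilon$ with time and space
$$\exp\big(O(\sqrt{\log(1/\epsilon)})\big).$$

*Proof.* Put $n=C_2N$ for a large constant $C_2$, and take $\chi$ from Theorem 5. Every parallelogram in the recursion has aspect ratio at most 3. Define
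$$\eta(\Lambda)=\|\mathrm{Compress}(\Lambda)-\rho_\Lambda\|_2/Z_\Lambda .$$

Let $\Lambda$ have longer side $\ell$ and halves $\Lambda_1,\Lambda_2$, each with $\eta\le1$. By Lemma 1(c, d), the error before truncation is at most $e^{C\ell}(\eta(\Lambda_1)+\eta(\Lambda_2))Z_\Lambda$.

An SVD sweep on $L$ sites adds an error of at most $\sqrt L$ times the largest distance to rank $\chi$ across a cut [16]. That distance is at most the error already present plus $e^{-n}Z_\Lambda$, by Theorem 5. Thus
$$\eta(\Lambda)\le e^{C\ell}\big(\eta(\Lambda_1)+\eta(\Lambda_2)+e^{-n}\big).\tag{6}$$

The side lengths decrease geometrically along each branch of the recursion, so their sum is $O(N)$. Hence $\eta\le e^{CN-n}$ throughout, with $C$ independent of $C_2$.

Step 4 does not increase the error, and it makes the result $\hat\rho_\Lambda$ Hermitian and supported on $\Pi$. For $C_2$ large, Lemma 1(d) then gives
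$$(1-\delta)\rho_\Lambda\le\hat\rho_\Lambda\le(1+\delta)\rho_\Lambda,\qquad\delta=e^{-N}/10,\tag{7}$$
for all three parallelograms. Gluing proves the distance bound in part 1.

Each incoming message dominates a positive multiple of $\tau$, and $\hat\rho_H$ dominates a positive multiple of $\tau\Pi$. Closing five faces of $\tau\Pi$ leaves a positive multiple of $\tau$. The outgoing messages are therefore positive definite.

For $O\ge0$, (7) shows that both contractions in step 7 are within a factor $(1\pm\delta)^3$ of the exact contractions with the same messages. The exact ones describe a state supported on the range of $V_H$. By Condition 2, it is within $Ce^{-cN}$ of $\omega$ on the central cell. This proves part 2.

Let $\hat F$ be the compressed update. Part 1 gives $d(\hat FX,FX)\le e^{-N}$, so $d(\hat F^TX,F^TX)\le5^Te^{-N}$. By Lemma 1(d), the identity messages are within $O(N)$ of the fixed point. Theorem 4 now gives part 3. The cost follows from Section 2.3. ∎

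Rounding errors enter (6) in the same way as truncation errors, so the compression needs only $\mathrm{poly}(N)$ bits of precision.

### 4.4 Comparison with state-of-the-art results

| Work | States | Message passing | Cost for error $\epsilon$ |
|---|---|---|---|
| [1] | Kagome PEPS | Convergence observed | No bound |
| [5] | Exponential LTQO | Not treated | $\mathrm{poly}(1/\epsilon)$ |
| [6] | Injective, uniformly gapped | Not treated | Quasi-polynomial |
| [7] | Injective, $1-\mu$ small | BP converges | Polynomial |
| This paper | Conditions 1 and 2, any $\mu>0$ | BlockBP converges (injective, translation invariant) | $e^{O(\sqrt{\log(1/\epsilon)})}$ |

The bound of [5] does not need Condition 1, and that of [7] holds on all graphs of bounded degree. On the triangular lattice, [7] requires at least $1-\mu<1/11$. Appendix A shows that our conditions hold whenever $1-\mu<1/2$.

The new exponent cannot be improved. The following is proved in Appendix B.

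**Theorem 7.** There are families of position-dependent injective PEPS, satisfying both conditions with fixed constants, for which:

(a) the rank in Theorem 5 must be at least $2^{\lfloor\sqrt n/3\rfloor}$, for any $\ell\le n\le\ell^2$;

(b) under ETH, no algorithm evaluates a one-cell observable to error $\epsilon$ in time $\exp(o(\sqrt{\log(1/\epsilon)}))$.

## 5 Discussion

The single-block scheme of [1] provably converges for every translation-invariant injective PEPS with exponential LTQO. Compressing the block once keeps its messages positive and reduces the guaranteed cost from polynomial to subpolynomial in $1/\epsilon$. The cost bound also covers $G$-injective states, the standard tensor-network description of gauge-theory spin liquids.

We have not verified the two conditions for tensors optimized for the Kagome Heisenberg model, and states with algebraic correlations violate Condition 2. The constants are unoptimized, so no practical speedup is claimed. The error analysis concerns Algorithm 1, and does not cover the sweep-line contraction of [1]. It also remains open to prove that converged messages are more accurate than arbitrary ones, as the data of [1] suggest.

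## Appendix A: States That Satisfy the Conditions

### Well-conditioned tensors

Suppose Condition 1 holds with $\mu>1/2$, for any $G$. We derive Condition 2 by disagreement percolation [17]. Percolation was used for injective isometric networks in [18].

Enlarge $B$ by $O(1)$ layers if necessary, so that it is connected. In $B'\setminus B$, split each $\rho_x$ into a *quiet* term $\mu\rho^0_x$ and an *active* term $\rho_x-\mu\rho_x^0\le(1-\mu)\rho^0_x$. For a boundary vector $v$ with $V_{B'}v\ne0$, expanding $\langle v|\rho_{B'}|v\rangle$ defines a probability distribution on labelings. Given any labels elsewhere, a cell is active with probability at most $1-\mu$.

Couple the distributions for two boundary vectors by revealing cells one at a time, using one shared uniform random number per cell. *Mark* a cell if its number is below $1-\mu$. Unmarked cells are quiet in both copies. Reveal only cells that lie in the outer layer of $B'$ or next to a marked cell.

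The marks form site percolation below the critical probability $1/2$ of the triangular lattice. Connection probabilities therefore decay exponentially [19], and the marks reach a neighbor of $B$ with probability at most $C(r+1)e^{-b/\xi}$.

Otherwise, the unrevealed component containing $B$ is surrounded by a connected set that is quiet in both copies. By Lemma 1(b), the two conditional expectations of $O$ then agree. This proves Condition 2.

### The honeycomb AKLT state

Partition the honeycomb lattice into disjoint hexagons. These cells form a triangular lattice, and each spin has exactly one outgoing bond. In the Schwinger-boson representation, $V_x$ multiplies a multilinear form in the six boundary spinors by a fixed nonzero polynomial. It is therefore injective.

Jackson, Nachtergaele and Young [20, Theorem 1.1] consider concentric hexagonal volumes of radii $K-1$ and $L$, with $K>25$ and $L>K+52$. They prove that every ground state on the larger volume reproduces $\omega(O)$, for $O$ on the smaller one, up to $2\|O\|fe^f$, where $f=1.8(2K+1)e^{-0.0172(L-K)}$. This gives Condition 2 for a hexagonal norm. Theorems 4–6 therefore hold unconditionally for this state.

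## Appendix B: Proof of Theorem 7

Take $G$ trivial. Both constructions have $\mu\ge3/5$ after rescaling, so Appendix A supplies Condition 2.

**(a)** Let $D=2$ and $m=\lfloor\sqrt n/3\rfloor$. In an $\ell\times\ell$ parallelogram, draw $m$ disjoint nested U-shaped paths. Their ends lie on one side, on opposite sides of its midpoint $p$, and path $j$ has $L_j\le4m$ cells.

On each path cell, take $\rho_x\propto1+\frac14\sigma^z\otimes\sigma^z$ on the two legs along the path. Elsewhere take $\rho_x\propto1$. Then
$$\rho_\Lambda\propto\bigotimes_{j=1}^m\big(1+4^{-L_j}\sigma^z\otimes\sigma^z\big)\otimes1 .$$
Across the cut at $p$ there are $2^m$ nonzero singular values. The largest is $Z_\Lambda$, and the smallest is at least $4^{-4m^2}Z_\Lambda>e^{-n}Z_\Lambda$. None can be discarded.

**(b)** Take a 3-CNF formula with $m\ge2$ clauses. Build a grid of $M\le3m^2$ cells, with one row per variable and one column per clause. Horizontal bonds carry the value of the variable, and vertical bonds carry the running OR of the clause. This defines 0–1 tensors $t_x$, each with at most four binary indices, whose contraction is the number $\#$ of satisfying assignments.

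Let $D=4$, $Q_0=\sigma^z\otimes1$ and $Q_1=1\otimes\sigma^z$. These operators are traceless and orthonormal for the normalized trace. Define
$$T_x=\sum_st_x(s)\bigotimes_{\text{grid bonds }e\text{ at }x}Q_{s_e},$$
so that $\|T_x\|\le16$. Take $\rho_x\propto1+T_x/64$ on all grid cells except one, $x_0$. At $x_0$ and outside the grid, take $V_x$ proportional to the identity. Measure $O=T_{x_0}/16$.

Expand the network in the $T_x$. If $T_x$ is chosen on a nonempty proper subset of the grid, some bond carries a single $Q$ and the term vanishes. Hence
$$\omega(O)=64^{-(M-1)}\,\#/16 .$$
An error $\epsilon=e^{-O(m^2)}$ therefore decides satisfiability. An algorithm with the stated running time would do so in time $2^{o(m)}$, contradicting ETH by the sparsification lemma [21]. ∎

## References

[1] *A Block Belief-Propagation Algorithm for the Contraction of Tensor-Networks*, arXiv:2603.13304.

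[2] N. Schuch, M. Wolf, F. Verstraete, J. I. Cirac, Phys. Rev. Lett. 98, 140506 (2007).

[3] R. Alkabetz, I. Arad, Phys. Rev. Research 3, 023073 (2021).

[4] C. Guo, D. Poletti, I. Arad, Phys. Rev. B 108, 125111 (2023).

[5] J. I. Cirac, S. Michalakis, D. Pérez-García, N. Schuch, arXiv:1306.4003.

[6] M. Schwarz, O. Buerschaper, J. Eisert, arXiv:1606.06301.

[7] S. Midha, Y. F. Zhang, D. Malz, D. A. Abanin, S. Gopalakrishnan, arXiv:2604.21919.

[8] K. Okunishi, Y. Hieida, Y. Akutsu, Phys. Rev. E 59, R6227 (1999).

[9] M. J. Kastoryano, A. Lucia, D. Pérez-García, arXiv:1709.07691.

[10] F. Martinelli, E. Olivieri, R. Schonmann, Commun. Math. Phys. 165, 33 (1994).

[11] F. Pastawski, J. Preskill, Phys. Rev. X 7, 021022 (2017); S. Flammia, J. Haah, M. Kastoryano, I. Kim, Quantum 1, 4 (2017).

[12] I. Arad, A. Kitaev, Z. Landau, U. Vazirani, arXiv:1301.1162; S. Zbarsky, J. Phys. A 52, 505001 (2019).

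[13] N. Schuch, J. I. Cirac, D. Pérez-García, Ann. Phys. 325, 2153 (2010).

[14] S. Michalakis, J. Zwolak, Commun. Math. Phys. 322, 277 (2013).

[15] G. Birkhoff, Trans. Amer. Math. Soc. 85, 219 (1957).

[16] I. Oseledets, SIAM J. Sci. Comput. 33, 2295 (2011).

[17] J. van den Berg, C. Maes, Ann. Probab. 22, 749 (1994).

[18] D. Malz, R. Trivedi, PRX Quantum 6, 020310 (2025).

[19] H. Kesten, *Percolation Theory for Mathematicians*, Birkhäuser (1982).

[20] T. Jackson, B. Nachtergaele, A. Young, arXiv:2605.12184.

[21] R. Impagliazzo, R. Paturi, F. Zane, J. Comput. Syst. Sci. 63, 512 (2001).
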